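\documentclass[12pt]{article}
\usepackage[a4paper, total={7in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremIntro}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bc}{\mathbf c}
\newcommand{\bw}{\mathbf w}
\newcommand{\qi}{\mathsf i}
\newcommand{\qj}{\mathsf j}
\newcommand{\qk}{\mathsf k}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
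\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\conv}{Conv}

\title{Equivariant Volumes of Lattice Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stapledon conjectured that if the equivariant $H^*$-series of a lattice polytope is effective, then its value at $1$ is a permutation character. Clarke and K\"olbl proved this for hypersimplices. We prove it, for any finite group, for every polytope whose Ehrhart ring has an equivariant linear system of parameters. This includes all polytopes with an invariant non-degenerate polynomial or an invariant regular lattice triangulation. We determine the underlying $G$-set, and for slices of boxes we identify it with a set of decorated ordered set partitions. We then show that the conjecture is false in general: it fails for the quaternion group acting on a $12$-dimensional polytope. It holds for every group of smaller order.
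\end{abstract}

\section{Introduction}

The number of lattice points in the dilates of a $d$-dimensional lattice polytope $P$ has generating function $h^*_P(t)/(1-t)^{d+1}$, where $h^*_P$ is a polynomial with non-negative integer coefficients. The value $h^*_P(1)$ is the normalised volume of $P$, and one may look for a natural set of this size. A well-understood case is the slice of a box
\[
\Delta_{k,\bc}=\{x\in\RR^n : 0\le x_i\le c_i \text{ for all } i,\ x_1+\dots+x_n=k\},
\]
where $\bc\in\ZZ_{>0}^n$ and $k$ is an integer with $0<k<c_1+\dots+c_n$. Taking $\bc=(1,\dots,1)$ gives the \emph{hypersimplex} $\Delta_{k,n}$. For $L\subseteq[n]=\{1,\dots,n\}$, write $c(L)=\sum_{i\in L}c_i$.

\begin{definition}\label{def:dosp}
Let $f\colon[n]\to\ZZ/k\ZZ$ be a function. A \emph{block} of $f$ is a non-empty fibre $L=f^{-1}(p)$. Its \emph{decoration} is the least $\ell\ge1$ with $f^{-1}(p+\ell)\neq\emptyset$. We call $f$ \emph{$\bc$-hypersimplicial} if $\ell<c(L)$ for every block. A \emph{decorated ordered set partition}, or \emph{$(k,n)$-DOSP}, is a function $f$ taken up to addition of a constant.
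\end{definition}

The $\bc$-hypersimplicial DOSPs are counted by the volume of $\Delta_{k,\bc}$. For hypersimplices, a graded form of this statement was conjectured by Early \cite{Early} and proved by Kim \cite{Kim}. Ferroni and McGinnis \cite{FM} treat general $\bc$.

\medskip
\noindent\textbf{Equivariant Ehrhart theory.}
Suppose that a finite group $G$ acts on $P$ by lattice symmetries. Stapledon \cite{Sta11} refined $h^*_P$ to a power series $H^*(P;G)[t]$ whose coefficients are virtual characters of $G$. The series is \emph{effective} if all of its coefficients are characters of representations. The class function $H^*(P;G)[1]$ is the \emph{equivariant volume} of $P$. The following conjecture predicts that it still counts a set, now with an action of $G$.

\begin{conjecture}[{\cite[Conjectures~12.2 and 12.3]{Sta11}}]\label{conj}
Let $P$ be a $G$-invariant lattice polytope.
\begin{enumerate}
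\item[(a)] For every $g\in G$, the number $H^*(P;G)[1](g)$ is a non-negative integer.
\item[(b)] If $H^*(P;G)[t]$ is effective, then $H^*(P;G)[1]$ is a permutation character.
\end{enumerate}
\end{conjecture}

Our starting point is the main theorem of Clarke and K\"olbl.

\begin{theorem}[{\cite[Theorem~4.1]{CK}}]\label{thm:CK}
The equivariant volume $H^*(\Delta_{k,n};S_n)[1]$ is the permutation character of the hypersimplicial $(k,n)$-DOSPs.
\end{theorem}

The other cases of Conjecture~\ref{conj} known to us also concern special families. They include simplices and cubes under coordinate permutations \cite{Sta11}, the permutohedron \cite{ASV}, and polytopes with invariant triangulations of a special kind \cite{EKS}. Recently Gui, Qin, Shen and Xiong \cite{GQSX} proved that a finite group of fan automorphisms acts on the cohomology of a smooth projective toric variety by a permutation representation. This answers the smooth projective case of a question of Stanley recorded in \cite[Question~11.1]{Stem}. By \cite[Proposition~8.1]{Sta11}, it gives the conjecture for smooth Fano polytopes.

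The hypothesis of part (b) belongs to the following hierarchy, whose terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem~1.4]{Sta23}}]\label{thm:hierarchy}
Each of the following conditions implies the next.
\begin{enumerate}
\item[(1)] $P$ has a $G$-invariant regular lattice triangulation.
\item[(2)] There is a $G$-invariant polynomial that is non-degenerate with respect to $P$.
\item[(3)] The Ehrhart ring of $P$ has an equivariant linear system of parameters.
\item[(4)] $H^*(P;G)[t]$ is effective.
\item[(5)] $H^*(P;G)[t]$ is a polynomial.
\end{enumerate}
\end{theorem}

Hypersimplices satisfy (2) by \cite[Theorem~3.60]{EKS}. Clarke \cite{Clarke} has shown that (4) does not imply (3) and that (5) does not imply (4), which disproves Stapledon's effectiveness conjecture. See \cite{Uchiumi} for references to further counterexamples, by Chalmers and by Ziegler. Clarke's examples have $|G|=2$ and do not contradict Conjecture~\ref{conj}.

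\medskip
\noindent\textbf{Overview and results.}
We settle Conjecture~\ref{conj}. In Section~\ref{sec:volumes}, we attach a positive integer $v(H)$ to each subgroup $H\le G$. It is a suitably normalised volume of the fixed polytope $P^H$. We show that $H^*(P;G)[1](g)=v(\langle g\rangle)$, which proves part (a). In Section~\ref{sec:perm}, we prove part (b) under condition (3), in a form that accounts for all subgroups.

\begin{theoremIntro}[Theorem~\ref{thm:main}]
Suppose that the Ehrhart ring of $P$ has an equivariant linear system of parameters. Then there is a finite $G$-set $S(P)$, unique up to isomorphism, with $|S(P)^H|=v(H)$ for all $H\le G$. Its permutation character is $H^*(P;G)[1]$.
\end{theoremIntro}

In particular, for any $P$ and $G$, the conjecture holds for the dilate $mP$ whenever $|G|$ divides $m$. The proof deforms a finite equivariant map until its zeros are simple. This idea comes from the invariant Morse approximations of singularity theory; see Roberts \cite{Roberts}. Deformation is also the idea behind \cite{GQSX}, whose proof is inspired by mirror symmetry, and invariant Morse perturbations of mirror potentials of toric Fano varieties are used in \cite{Fano}. In our setting the map need not be a gradient, and its zeros may lie on the singular boundary of a toric variety.

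In Section~\ref{sec:dosp}, we compute the $G$-set for all slices of boxes. This contains Theorem~\ref{thm:CK} and gives a short counting proof of it, as requested in \cite[Section~6]{CK}.

\begin{theoremIntro}[Theorem~\ref{thm:dosp}]
If $G\le S_n$ preserves $\bc$, then $S(\Delta_{k,\bc})$ exists and is the $G$-set of $\bc$-hypersimplicial $(k,n)$-DOSPs.
\end{theoremIntro}

In Section~\ref{sec:Q8}, we show that condition (3) cannot be weakened to condition (4).

\begin{theoremIntro}[Theorems~\ref{thm:counter} and \ref{thm:small}]
Conjecture~\ref{conj}(b) is false for the quaternion group $Q_8$ acting on a $12$-dimensional lattice polytope. It is true for all groups of order less than eight.
\end{theoremIntro}

Section~\ref{sec:discussion} lists the questions that we leave open.

\section{Preliminaries and notation}\label{sec:prelim}

\noindent\textbf{General notation.}
Throughout, $G$ is a finite group. We write $X^H$ for the fixed points of a subgroup $H$, and $G_x$ for the stabiliser of a point $x$. The \emph{marks} of a finite $G$-set $S$ are the numbers $|S^H|$ for $H\le G$. By a classical theorem of Burnside, they determine $S$ up to isomorphism. The permutation character of $S$ records only the marks of cyclic subgroups.

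\subsection{Equivariant Ehrhart theory}

Let $G$ act linearly on a lattice $\Lambda$ of rank $d+1$, preserving a surjective homomorphism $\hgt\colon\Lambda\to\ZZ$. Put $V=\Lambda\otimes\RR$. Let $P\subseteq\{\hgt=1\}$ be a $G$-invariant $d$-dimensional polytope with vertices in $\Lambda$, and let $C\subseteq V$ be the cone over $P$. The \emph{equivariant $H^*$-series} $H^*[t]=H^*(P;G)[t]=\sum_m H^*_mt^m$ is defined by
\begin{equation}\label{eq:H}
H^*[t](g)=\det(I-tg\mid V)\sum_{u\in C\cap\Lambda^g}t^{\hgt(u)}\qquad(g\in G).
\end{equation}
Each $H^*_m$ is a virtual character \cite{Sta11}, and evaluating at the identity gives $h^*_P(t)$. The right side of \eqref{eq:H} is a rational function that is regular at $t=1$. Its value there is $H^*[1](g)$.

The \emph{Ehrhart ring} is $R=\CC[C\cap\Lambda]$, graded by height. An \emph{equivariant linear system of parameters} (l.s.o.p.) is a $G$-equivariant linear map $\theta\colon\Lambda\otimes\CC\to R_1$ such that the quotient of $R$ by the ideal generated by the image is finite-dimensional. A polynomial $\sum_{u\in P\cap\Lambda}a_ux^u$ is \emph{non-degenerate} if, for each non-empty face $Q$ of $P$, the polynomial $\sum_{u\in Q\cap\Lambda}a_ux^u$ and its logarithmic derivatives have no common zero on the torus $T=\Hom(\Lambda,\CC^*)$.

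\subsection{Fixed points in the toric variety}

For $H\le G$, let $\pi_H=\frac1{|H|}\sum_{h\in H}h$ be the projection onto $V^H$, and put $r_H=\dim V^H$. By convexity, $P^H=\pi_H(P)$. So $P^H$ is a lattice polytope of dimension $r_H-1$ with respect to the lattice $\pi_H(\Lambda)$. The group of \emph{coinvariants}
\[
\Lambda_H=\Lambda/\langle u-hu: u\in\Lambda,\ h\in H\rangle
\]
satisfies $\Lambda_H/\Tors(\Lambda_H)\cong\pi_H(\Lambda)$. Hence $T^H=\Hom(\Lambda_H,\CC^*)$ is a disjoint union of $|\Tors(\Lambda_H)|$ cosets of the $r_H$-dimensional torus $\Hom(\pi_H(\Lambda),\CC^*)$.

Let $Y=\Spec R$, which contains $T$ as a dense open set. We write $Z_H$ for the closure of $T^H$ in $Y$, and $W=\Hom(\Lambda,\CC)$ for the Lie algebra of $T$. Note that $\dim W^H=r_H$.

\begin{lemma}\label{lem:boundary}
For every $H\le G$, we have $\dim(Y\setminus T)^H<r_H$.
\end{lemma}

\begin{proof}
The set $Y\setminus T$ is the disjoint union of the tori $T_E=\Hom(\Lambda\cap\operatorname{span}E,\CC^*)$ over the proper faces $E$ of $C$. If $T_E$ has an $H$-fixed point, then $E$ is $H$-invariant and $\dim T_E^H=\dim(\operatorname{span}E)^H$. The barycentre of $P$ lies in $V^H$ but not in $\operatorname{span}E$, so this dimension is less than $r_H$.
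\end{proof}

\subsection{Local degrees}\label{sec:degrees}

Let $Z$ be a reduced complex analytic set of pure dimension $r$, and let $F\colon Z\to\CC^r$ be holomorphic with an isolated zero at $y$. The \emph{local degree} $\deg_yF\ge1$ is the number of preimages near $y$ of a general point near $0$. We use three standard facts; see \cite[\S10]{Chirka}.
\begin{enumerate}
\item[(D1)] If $Z$ is smooth at $y$ and $dF_y$ is invertible, then $\deg_yF=1$.
\item[(D2)] (Rouch\'e's theorem.) Let $U$ be a relatively compact open neighbourhood of $y$ such that $F$ has no other zero in $\overline U$. If $F'$ is holomorphic near $\overline U$ and close enough to $F$ on $\overline U$, then $F'$ has finitely many zeros in $U$, and their local degrees sum to $\deg_yF$.
\item[(D3)] If $F$ is a finite morphism of affine varieties and $F^{-1}(0)=\{y\}$, then $\deg_yF$ is the sum of the degrees of $F$ on the irreducible components of $Z$.
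\end{enumerate}

\section{Volumes of fixed polytopes}\label{sec:volumes}

This section describes the equivariant volume in terms of the following integers. No hypothesis from Theorem~\ref{thm:hierarchy} is needed.

\begin{definition}
For $H\le G$, let $\Vol(P^H)$ be the normalised volume of $P^H$ with respect to the lattice $\pi_H(\Lambda)$, and define
\[
v(H)=|\Tors(\Lambda_H)|\cdot\Vol(P^H)\in\ZZ_{>0}.
\]
\end{definition}

\begin{theorem}\label{thm:integer}
For every $g\in G$, we have $H^*[1](g)=v(\langle g\rangle)$. In particular, Conjecture~\ref{conj}(a) holds.
\end{theorem}

\begin{proof}
Put $H=\langle g\rangle$, $r=r_H$ and $e=[\pi_H(\Lambda):\Lambda^H]$. For a lattice $L$ of full rank in $V^H$, the limit
\[
\lim_{t\to1^-}(1-t)^r\sum_{u\in C\cap L}t^{\hgt(u)}
\]
is a limit of Riemann sums. It equals the integral of $\exp(-\hgt)$ over $C\cap V^H$ divided by the covolume of $L$. For $L=\pi_H(\Lambda)$ it is $\Vol(P^H)$, so for $L=\Lambda^H$ it is $\Vol(P^H)/e$. By \eqref{eq:H},
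\[
H^*[1](g)=\det(I-g\mid V/V^H)\cdot\Vol(P^H)/e.
\]
The determinant is positive, so it is the order of the cokernel of $I-g$ on the lattice $\Lambda/\Lambda^H$. This cokernel is the quotient of $\Lambda_H$ by the image of $\Lambda^H$. Since $\Lambda^H$ embeds in $\Lambda_H/\Tors(\Lambda_H)$ with index $e$, the cokernel has order $e\,|\Tors(\Lambda_H)|$.
\end{proof}

The next inequality is needed only for Theorem~\ref{thm:small}. We use the Bernstein--Kushnirenko theorem \cite{Bernstein}: a system of $r$ Laurent polynomials in $r$ variables supported in a lattice polytope $N$ has at most $r!\operatorname{vol}(N)$ isolated zeros in $(\CC^*)^r$. If the polynomials are general with a common support whose convex hull is $N$, then there are exactly that many zeros.

\begin{proposition}\label{prop:monotone}
If $H\le K\le G$, then $v(K)\le v(H)$.
\end{proposition}

\begin{proof}
The vectors $u-gu$, with $u\in P\cap\Lambda$ and $g\in K$, span $\ker\pi_K$. Their images under $\pi_H$ therefore span $V^H\cap\ker\pi_K$. Choose $r_H-r_K$ of them whose images form a basis. The corresponding equations $x^u=x^{gu}$ define an $r_K$-dimensional subgroup of $T^H$ that contains $T^K$ as a union of connected components.

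Add $r_K$ general equations supported on $\{0\}\cup(P\cap\Lambda)$. On each component of $T^K$, they restrict to general equations with Newton polytope $\conv(0,P^K)$, whose normalised volume is $\Vol(P^K)$. So the whole system has at least $v(K)$ isolated solutions in $T^H$. On each component of $T^H$, it consists of $r_H$ equations supported in $\conv(0,P^H)$. So it has at most $v(H)$ isolated solutions.
\end{proof}

\section{Permutation representations from systems of parameters}\label{sec:perm}

The goal of this section is to realise the numbers $v(H)$ as marks.

\begin{theorem}\label{thm:main}
Suppose that $R$ has an equivariant l.s.o.p. Then there is a finite $G$-set $S(P)$, unique up to isomorphism, such that $|S(P)^H|=v(H)$ for all $H\le G$. Its permutation character is $H^*(P;G)[1]$.
\end{theorem}

Before the proof, we record some consequences.

\begin{corollary}\label{cor:cases}
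The equivariant volume of $P$ is a permutation character in each of the following cases.
\begin{enumerate}
\item[(i)] There is a $G$-invariant non-degenerate polynomial.
\item[(ii)] $P$ has a $G$-invariant regular lattice triangulation.
\item[(iii)] $P$ is the $m$-th dilate of a $G$-invariant lattice polytope, and $|G|$ divides $m$.
\item[(iv)] $\dim P=2$ and $H^*(P;G)[t]$ is a polynomial.
\end{enumerate}
\end{corollary}

\begin{proof}
Cases (i) and (ii) follow from Theorems~\ref{thm:hierarchy} and \ref{thm:main}. Case (iii) is an instance of (ii) by \cite[Theorem~1.5]{Sta23}. In dimension two, the five conditions of Theorem~\ref{thm:hierarchy} are equivalent \cite{Sta23}, which gives (iv).
\end{proof}

An equivariant l.s.o.p.\ $\theta$ defines a $G$-equivariant morphism
\[
\Theta\colon Y\to W,\qquad \Theta(y)(u)=\theta(u)(y).
\]
This morphism is finite, and its only zero is the apex $o$ of the cone $Y$. We will obtain $S(P)$ by splitting this zero into simple ones.

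\begin{example}
Let $G$ have order two and act on $P=[-1,1]$ by negation. Then $\Lambda_G\cong\ZZ\oplus\ZZ/2\ZZ$ and $v(1)=v(G)=2$. The variety $Y$ is the surface $y_-y_+=y_0^2$, on which $G$ swaps $y_-$ and $y_+$. Take $\Theta=(y_++y_-,\,y_+-y_-)$. For $s\ne0$, the map $\Theta-(2s,0)$ has the two simple zeros $y_+=y_-=s$, $y_0=\pm s$. Both are fixed, and together they form $S(P)$.
\end{example}

\subsection{Splitting an equivariant zero}

Let $K\le G$ and $y\in Y^K$. Let $F$ be a $K$-equivariant holomorphic map from a $K$-invariant neighbourhood of $y$ in $Y$ to $W$, with an isolated zero at $y$. For $H\le K$, the map $F$ sends the points of $Z_H$ in its domain to $W^H$, and both spaces have pure dimension $r_H$. Define
\[
m_H(F,y)=\begin{cases}\deg_y(F|_{Z_H}) & \text{if } y\in Z_H,\\ 0&\text{otherwise,}\end{cases}
\]
where $F|_{Z_H}$ is viewed as a map to $W^H$. For the trivial subgroup we have $Z_1=Y$, so $m_1(F,y)\ge1$. We call the triple $(K,F,y)$ \emph{realisable} if the numbers $m_H(F,y)$, for $H\le K$, are the marks of a finite $K$-set.

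\begin{lemma}\label{lem:local}
Every such triple $(K,F,y)$ is realisable.
\end{lemma}

\begin{proof}
Choose a small $K$-invariant relatively compact open neighbourhood $U$ of $y$ such that $y$ is the only zero of $F$ in $\overline U$. Let $F'$ be a $K$-equivariant holomorphic map that is sufficiently close to $F$ on $\overline U$, and let $A$ be its set of zeros in $U$. This is a non-empty finite $K$-set. Applying (D2) on each $Z_H$ gives
\begin{equation}\label{eq:conserve}
m_H(F,y)=\sum_{a\in A^H}m_H(F',a)\qquad\text{for all }H\le K.
\end{equation}
Here, if $y\notin Z_H$, both sides vanish because $F$, and hence $F'$, has no zero on the compact set $Z_H\cap\overline U$.

Suppose that each $(K_a,F',a)$ with $a\in A$ is realised by a $K_a$-set $S_a$. By equivariance, $m_{gHg^{-1}}(F',ga)=m_H(F',a)$ for $g\in K$ and $H\le K_a$. So the right side of \eqref{eq:conserve} is the mark at $H$ of $\bigsqcup_aK\times_{K_a}S_a$, where $a$ runs over representatives of the orbits in $A$. It is therefore enough to find $F'$ whose zeros all give realisable triples.

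We do this by induction on $m=m_1(F,y)$, for all triples at once. If $|A|\ge2$, then \eqref{eq:conserve} shows that $m_1(F',a)<m$ for all $a\in A$, and the induction hypothesis applies. So it remains to choose $F'$ in such a way that we are also done when $|A|=1$.

\medskip
\noindent\textbf{Case 1: $y\in T$.}
For $U$ small enough, there is a holomorphic map $\lambda$ from a neighbourhood of $\overline U$ to $W$ with $\lambda(y)=0$ and $\exp\lambda(y')=y'y^{-1}$. It is $K$-equivariant, because $K$ fixes $y$ and acts on $T$ by group automorphisms. Take $F'=F-s\lambda$ with $s\neq0$ small. Then $y\in A$. In the chart $\lambda$ we have $dF'_y=dF_y-sI$, which is invertible for small $s\ne0$. This linear map is equivariant, so it restricts to an automorphism of $W^H$ for every $H\le K$. Near $y$, the set $Z_H=T^H$ is smooth with tangent space $W^H$. By (D1), we get $m_H(F',y)=1$ for all $H\le K$. Thus $(K,F',y)$ is realised by a single point, which deals with $A=\{y\}$.

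\medskip
\noindent\textbf{Case 2: $y\notin T$.}
By Lemma~\ref{lem:boundary}, the image of $U\cap(Y\setminus T)^K$ under $F$ has measure zero in $W^K$. Choose a small vector $c\in W^K$ outside this image, and take $F'=F-c$. If $A=\{a\}$, then $a$ is fixed by $K$, so $a\in T$ by the choice of $c$. Moreover $m_1(F',a)=m$, so $(K,F',a)$ is realisable by Case~1.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:local}, there is a $G$-set with marks $m_H(\Theta,o)$. We show that $m_H(\Theta,o)=v(H)$.

The variety $Z_H$ has $|\Tors(\Lambda_H)|$ irreducible components. Each is a translate, by an element of $T$, of the closure of $\Hom(\pi_H(\Lambda),\CC^*)$. So each component contains $o$, and its coordinate ring is isomorphic as a graded ring to $\CC[\pi_H(C\cap\Lambda)]$. The semigroup $\pi_H(C\cap\Lambda)$ generates the group $\pi_H(\Lambda)$ and the cone $C^H$. Hence the normalisation of this ring is $R'=\CC[C^H\cap\pi_H(\Lambda)]$, the Ehrhart ring of $P^H$.

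The map $\Theta$ makes $R'$ a finite graded module over the coordinate ring of $W^H$, which is a polynomial ring on $r_H$ generators of degree one. The degree of $\Theta$ on the component is the rank of this module, namely
\[
\lim_{t\to1}(1-t)^{r_H}\sum_{j\ge0}(\dim R'_j)\,t^j=\Vol(P^H).
\]
Now (D3) gives $m_H(\Theta,o)=v(H)$. Uniqueness holds because marks determine a $G$-set, and the character is identified by Theorem~\ref{thm:integer}.
\end{proof}

\section{Decorated ordered set partitions}\label{sec:dosp}

In this section, we make $S(P)$ explicit for $P=\Delta_{k,\bc}$. The lattice is $\Lambda=\{u\in\ZZ^n:k\mid\sum_iu_i\}$, with $\hgt(u)=\frac1k\sum_iu_i$. For $\bw\in\ZZ_{>0}^r$ with $0<k<w([r])$, put
\[
N(k,\bw)=\sum_{J\subseteq[r],\ w(J)<k}(-1)^{|J|}\,(k-w(J))^{r-1}.
\]
For $H\le S_n$, let $X_H$ be the group of homomorphisms $H\to\ZZ/k\ZZ$ that vanish on the stabiliser of every $i\in[n]$.

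\begin{theorem}\label{thm:dosp}
Let $G\le S_n$ preserve $\bc$. Then $\Delta_{k,\bc}$ has a $G$-invariant non-degenerate polynomial, and $S(\Delta_{k,\bc})$ is the $G$-set of $\bc$-hypersimplicial $(k,n)$-DOSPs. If $H\le G$ has orbits $O_1,\dots,O_r$ on $[n]$ and $w_j=c(O_j)$, then $H$ fixes exactly
\[
v(H)=|X_H|\cdot N(k,\bw)
\]
of these DOSPs.
\end{theorem}

If $H$ is generated by a permutation with cycle lengths $s_1,\dots,s_r$, then $|X_H|=\gcd(k,s_1,\dots,s_r)$. For $\bc=(1,\dots,1)$, we recover Theorem~\ref{thm:CK} together with the character formula of \cite{CK}.

\begin{example}
Let $H\le S_4$ be the normal Klein four-group, acting on $\Delta_{2,4}$. Then $|X_H|=4$ and $N(2,(4))=1$. Accordingly, $H$ fixes all four hypersimplicial $(2,4)$-DOSPs: the one with a single block, and the three with two blocks of size two.
\end{example}

We first treat the trivial group, for which the result is known \cite{Kim,FM}. The inclusion--exclusion over bad blocks follows \cite{Kim,CK}.

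\begin{lemma}\label{lem:count}
The normalised volume of $\Delta_{k,\bw}$ is $N(k,\bw)$, and there are $kN(k,\bw)$ functions $[r]\to\ZZ/k\ZZ$ that are $\bw$-hypersimplicial.
\end{lemma}

\begin{proof}
For large $m$, inclusion--exclusion on the upper bounds shows that $m\Delta_{k,\bw}$ has
\[
\sum_{w(J)<k}(-1)^{|J|}\binom{m(k-w(J))-|J|+r-1}{r-1}
\]
lattice points. The coefficient of $m^{r-1}$ gives the volume.

Call a block $L$ \emph{bad} if its decoration is at least $w(L)$. The number of functions without bad blocks is $\sum(-1)^{|B|}$, taken over pairs $(f,B)$ with $B$ a set of bad blocks of $f$. Fix the union $J$ of the blocks in $B$. Say that a block $L=f^{-1}(p)$ in $B$ \emph{covers} the arc $p,p+1,\dots,p+w(L)-1$. These arcs are disjoint and contain the position of no other block. As $w([r])>k$, we have $J\ne[r]$. So some position is uncovered, and the number of uncovered positions is $k'=k-w(J)\ge1$.

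Now count triples $(f,B,p)$ with $p$ uncovered. There are $k$ choices of $p$. Reading round the circle from $p$, we see $k'$ uncovered positions, each followed by a possibly empty run of arcs. The triple is specified by sending each element outside $J$ to an uncovered position, sending each element of $J$ to a run, and choosing an ordered set partition of the elements of each run. The first two choices can be made in $(k')^r$ ways. The sum of $(-1)^{\#\text{parts}}$ over the ordered set partitions of an $s$-set is $(-1)^s$, because $\sum_j(1-e^x)^j=e^{-x}$. So the triples contribute $(-1)^{|J|}k(k')^r$, and the pairs contribute $(-1)^{|J|}k(k')^{r-1}$. Summing over $J$ completes the proof.
\end{proof}

The next lemma extends \cite[Theorem~3.60]{EKS}.

\begin{lemma}\label{lem:nondeg}
The coefficient $f_{k,\bc}(x)$ of $s^k$ in $\prod_i(1+sx_i)^{c_i}$ is non-degenerate with respect to $\Delta_{k,\bc}$.
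\end{lemma}

\begin{proof}
The vertices have non-zero coefficients. On a face of positive dimension, the polynomial is a monomial times a polynomial of the same form in the remaining variables. So it suffices to show that the partial derivatives of $f_{k,\bc}$ have no common zero in $(\CC^*)^n$.

Let $M=c([n])$, and let $\xi\in(\CC^*)^M$ list each $x_i$ exactly $c_i$ times. Then $f_{k,\bc}(x)=e_k(\xi)$, where $e_k$ is the elementary symmetric polynomial. If the index $a$ is a copy of $i$, then $\partial_if_{k,\bc}(x)=c_i\,\partial_ae_k(\xi)$. For $2\le j\le M$, we have
\[
\sum_a\partial_ae_j=(M-j+1)e_{j-1}\qquad\text{and}\qquad e_{j-1}=\partial_ae_j+\xi_a\,\partial_ae_{j-1}.
\]
So if all partial derivatives of $e_j$ vanish at $\xi$, then so do those of $e_{j-1}$. The partial derivatives of $e_1$ equal $1$, so this cannot happen for $j=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dosp}]
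The polynomial $f_{k,\bc}$ is $G$-invariant, so $S(\Delta_{k,\bc})$ exists by Lemma~\ref{lem:nondeg} and Theorems~\ref{thm:hierarchy} and \ref{thm:main}. We compare marks.

Let $\zeta$ be a primitive $k$-th root of unity. The torus $T$ is the quotient of $(\CC^*)^n$ by the scalars $\langle\zeta\rangle$. The class of $x$ is fixed by $H$ if and only if, for some $\tau\in X_H$, we have $x_{h(i)}=\zeta^{\tau(h)}x_i$ for all $h\in H$ and $i\in[n]$. The class determines $\tau$, and for each $\tau$ the solutions form a copy of $(\CC^*)^r$. Hence $T^H$ has $|X_H|$ components, and so $|\Tors(\Lambda_H)|=|X_H|$. The map $\RR^n\to\RR^r$ that sums the coordinates in each orbit has the same kernel as $\pi_H$. It sends $\Delta_{k,\bc}$ onto $\Delta_{k,\bw}$, and $\Lambda$ onto the lattice of $\Delta_{k,\bw}$. By Lemma~\ref{lem:count}, we obtain $v(H)=|X_H|N(k,\bw)$.

Similarly, the DOSP of a function $f$ is fixed by $H$ if and only if, for some $\tau\in X_H$, we have $f(h(i))=f(i)+\tau(h)$ for all $h$ and $i$. Fix $\tau$, and let $e$ be the order of its image. Such a function is given by freely choosing one value on each orbit. It maps $O_j$ onto a coset of $\tau(H)$, and each of the $e$ fibres has weight $w_j/e$. Recording these cosets defines a function $\bar f\colon[r]\to\ZZ/(k/e)\ZZ$, and each $\bar f$ comes from $e^r$ functions $f$.

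The block of $f$ at $p$ has the same decoration as the block of $\bar f$ at $p\bmod k/e$. It also has the same weight, if we give $[r]$ the weights $\bw/e$. So $f$ is $\bc$-hypersimplicial if and only if $\bar f$ is $(\bw/e)$-hypersimplicial. By Lemma~\ref{lem:count}, the number of such $f$ is
\[
e^r\cdot\frac ke\,N(k/e,\bw/e)=k\,N(k,\bw).
\]
Each DOSP corresponds to $k$ functions. Summing over $\tau$, we find that $H$ fixes $|X_H|N(k,\bw)$ of the $\bc$-hypersimplicial DOSPs.
\end{proof}

\section{The quaternion group}\label{sec:Q8}

In this section, we disprove Conjecture~\ref{conj}(b) and show that no smaller group can be used. Write $Q_8=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$, and let $z=-1$ be its central involution.

\begin{theorem}\label{thm:counter}
There is a $Q_8$-invariant lattice polytope $P$ of dimension $12$ such that $H^*(P;Q_8)[t]$ is an effective polynomial, but no positive multiple of $H^*(P;Q_8)[1]$ is a permutation character.
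\end{theorem}

\begin{theorem}\label{thm:small}
Conjecture~\ref{conj}(b) holds if $|G|\le7$. It also holds if $G$ is cyclic and $|G|$ is a prime power or a product of two primes.
\end{theorem}

\subsection{The counterexample}

Use coordinates $(a,b,\alpha,q)$ on $\ZZ\times\ZZ\times\ZZ^4\times\ZZ^4$. The group $Q_8$ acts as follows.
\begin{itemize}
\item It acts on the quaternion $q=q_1+q_2\qi+q_3\qj+q_4\qk$ by left multiplication. This is an action by signed permutations.
\item It acts on $\alpha$ by the underlying permutations. So $\pm\qi$, $\pm\qj$ and $\pm\qk$ act by $(1\,2)(3\,4)$, $(1\,3)(2\,4)$ and $(1\,4)(2\,3)$, respectively.
\item The elements $\pm\qi$ and $\pm\qj$ swap $a$ and $b$, and the others fix them.
\end{itemize}
Define the lattice
\[
\Lambda_0=\big\{(a,b,\alpha,q): q+\alpha+(a+b)(1,1,0,0)\in2\ZZ^4+\ZZ(1,1,1,1)\big\},
\]
with height $a+b+\alpha_1+\dots+\alpha_4$. It is invariant, because each of the three permutations sends $(1,1,0,0)$ to itself or to $(0,0,1,1)$. Let $P_0$ be the convex hull of the points of $\Lambda_0$ of height one with
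\[
a,b,\alpha_1,\dots,\alpha_4\ge0\qquad\text{and}\qquad|q_1|,\dots,|q_4|\le3.
\]
This is an invariant lattice polytope. The projection $\pi_{\langle z\rangle}$ sets $q$ to zero. It maps $P_0$ onto the standard $5$-simplex in the coordinates $(a,b,\alpha)$, since each vertex of that simplex lifts to $\Lambda_0$ with $q\in\{0,1\}^4$. Also $P_0$ contains the four-dimensional box
\[
B=\{(1,0,0,q):q\in[-3,3]^2\times[-2,2]^2\},
\]
whose vertices lie in $\Lambda_0$. Hence $\dim P_0=9$.

Let $D=\conv\{(\pm1,0,1),(0,\pm1,1)\}\subseteq\RR^3$, with the last coordinate as height and with trivial action. It has $h^*_D(t)=(1+t)^2$. Finally, put $\Lambda=\Lambda_0\oplus\ZZ^3$, with the sum of the two heights, and let
\[
P=\conv\big((P_0\times\{0\})\cup(\{0\}\times D)\big).
\]
This polytope has dimension $12$. It contains fixed lattice points, so the action on its affine span is linear after a lattice translation. The cone over $P$ is the product of the cones over $P_0$ and $D$. By \eqref{eq:H},
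\begin{equation}\label{eq:join}
H^*(P;Q_8)[t]=(1+t)^2\,H^*(P_0;Q_8)[t].
\end{equation}

\begin{lemma}\label{lem:values}
For $g\ne1$, the series $H^*(P;Q_8)[t](g)$ is the polynomial whose coefficients are given in Table~\ref{tab}.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{lcccccccc}
\toprule
$m$ & $0$&$1$&$2$&$3$&$4$&$5$&$6$& Sum\\
\midrule
$H^*_m(z)$ & $1$&$0$&$1$&$4$&$1$&$0$&$1$& $8$\\
$H^*_m(\pm\qi)=H^*_m(\pm\qj)$ & $1$&$2$&$1$&$0$&$1$&$2$&$1$& $8$\\
$H^*_m(\pm\qk)$ & $1$&$0$&$1$&$0$&$1$&$0$&$1$& $4$\\
\bottomrule
\end{tabular}
\caption{The coefficients of $H^*(P;Q_8)[t]$ away from the identity. They vanish for $m\ge7$.}
\label{tab}
\end{table}

\begin{proof}
Every $g\ne1$ has $z$ among its powers. So the $g$-fixed lattice points in the cone over $P_0$ are the $g$-fixed vectors $(a,b,\alpha,0)$ with non-negative integer entries such that, modulo $2$,
\[
\alpha\equiv0000\text{ or }1111\quad\text{if $a+b$ is even},\qquad
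\alpha\equiv1100\text{ or }0011\quad\text{if $a+b$ is odd}.
\]
Let $E_g$ be their generating function by height, and let $\delta_g=\det(I-tg\mid\Lambda_0\otimes\RR)$.

For $g=z$, there is no further condition, and
\[
E_g=\frac{(1+t^2)(1+t^4)+2t\cdot2t^2}{(1-t^2)^6},\qquad\delta_g=(1-t)^6(1+t)^4.
\]
For $g=\pm\qi$ or $\pm\qj$, we have $a=b$, so $a+b$ is even. Also $\alpha$ is constant on two pairs of coordinates. Thus
\[
E_g=\frac1{1-t^2}\cdot\frac{1+t^4}{(1-t^4)^2},\qquad\delta_g=(1-t^2)^3(1+t^2)^2.
\]
For $g=\pm\qk$, we have $\alpha_1=\alpha_4$ and $\alpha_2=\alpha_3$. This excludes the residues $1100$ and $0011$, so $a+b$ is even, and
\[
E_g=\frac{1+t^2}{(1-t^2)^2}\cdot\frac{1+t^4}{(1-t^4)^2},\qquad\delta_g=(1-t)^2(1-t^2)^2(1+t^2)^2.
\]
By \eqref{eq:join}, the required series is $(1+t)^2\delta_gE_g$. In the three cases this equals
\[
1+t^2+4t^3+t^4+t^6,\qquad(1+t)^2(1+t^4),\qquad(1+t^2)(1+t^4).\qedhere
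\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We first prove effectiveness. Let $h_m$, $\beta_m$, $\gamma_m$ and $\kappa_m$ be the values of $H^*_m$ at $1$, $z$, $\qi$ and $\qk$, respectively. Its value at $\qj$ is also $\gamma_m$. The multiplicities in $H^*_m$ of the irreducible characters are the following integers.
\[
\begin{array}{ll}
\text{trivial:}&(h_m+\beta_m+4\gamma_m+2\kappa_m)/8,\\
\text{linear with kernel }\langle\qi\rangle\text{ or }\langle\qj\rangle\text{:}&(h_m+\beta_m-2\kappa_m)/8,\\
\text{linear with kernel }\langle\qk\rangle\text{:}&(h_m+\beta_m-4\gamma_m+2\kappa_m)/8,\\
\text{two-dimensional:}&(h_m-\beta_m)/4.
\end{array}
\]
By Table~\ref{tab}, they are all non-negative provided that, coefficientwise,
\begin{equation}\label{eq:need}
h^*_P(t)\ge1+8t+t^2+4t^3+t^4+8t^5+t^6.
\end{equation}
The box $B$ has $16$ vertices, so the linear coefficient of $h^*_B$ is at least $16-5=11$. The coefficient of $t^4$ counts the lattice points in the relative interior of $B$, which include the four points with $q=(\pm1,\pm1,0,0)$. By Stanley's monotonicity theorem \cite[Theorem~3.3]{Stanley}, an inclusion of lattice polytopes gives a coefficientwise inequality of $h^*$-polynomials. So $h^*_{P_0}\ge h^*_B\ge1+11t+4t^4$, and \eqref{eq:join} gives
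\[
h^*_P(t)\ge1+13t+23t^2+11t^3+4t^4+8t^5+4t^6.
\]
This proves \eqref{eq:need}. Hence $H^*(P;Q_8)[t]$ is an effective polynomial.

Now suppose that $N\cdot H^*(P;Q_8)[1]$ is the character of a $Q_8$-set $S$, for some $N>0$. By Table~\ref{tab},
\[
|S^z|=|S^{\qi}|=|S^{\qj}|=8N\qquad\text{and}\qquad|S^{\qk}|=4N.
\]
Since $\qi^2=\qj^2=z$, the sets $S^{\qi}$ and $S^{\qj}$ lie in $S^z$, so both equal $S^z$. But then $\qk=\qi\qj$ fixes all $8N$ points of $S^z$, a contradiction.
\end{proof}

\subsection{Smaller groups}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose that $H^*[t]$ is effective. Then $\varphi=H^*[1]$ is a character, and its values are positive integers by Theorem~\ref{thm:integer}. A group of order at most seven is one of the stated cyclic groups, the Klein four-group, or $S_3$.

Let $G$ be cyclic. As $\varphi$ has rational values, it is an integer combination of the sums of all linear characters with a given kernel. By M\"obius inversion, $\varphi=\sum_{H\le G}a_H\Ind_H^G1$ with $a_H\in\ZZ$. Evaluating at a generator of $H$ gives $v(H)=\sum_{K\ge H}a_K[G:K]$. Thus $a_G=v(G)>0$. If $G/H$ is non-trivial of prime power order, then there is a unique minimal subgroup $K>H$, and $a_H[G:H]=v(H)-v(K)\ge0$ by Proposition~\ref{prop:monotone}. Finally, $a_1\ge0$, since it is the multiplicity in $\varphi$ of a faithful linear character. For the stated orders, these cases cover all subgroups.

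Let $G$ be the Klein four-group, with regular character $\rho$. Write $\varphi=m_0+m_1\chi_1+m_2\chi_2+m_3\chi_3$, with the non-trivial characters ordered so that $m_1\ge m_2\ge m_3$. Then
\[
\varphi=m_3\rho+(m_1-m_3)(1+\chi_1)+(m_2-m_3)(1+\chi_2)+(m_0-m_1-m_2+m_3).
\]
The constant term is the value of $\varphi$ at the generator of $\ker\chi_3$, so it is positive. Hence $\varphi$ is a permutation character.

Let $G=S_3$, with regular character $\rho$. Write $\varphi=a+b\,\mathrm{sgn}+c\,\mathrm{std}$ and $e=\min(b,\lfloor c/2\rfloor)$. Then
\[
\varphi=e\rho+(b-e)(1+\mathrm{sgn})+(c-2e)(1+\mathrm{std})+(a-b-c+2e).
\]
If $e=b$, then the constant term is $\varphi((1\,2\,3))>0$. Otherwise $c-2e\le1$, and the constant term is at least $a-b-1=\varphi((1\,2))-1\ge0$. In both cases, $\varphi$ is a permutation character.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

\noindent\textbf{Non-regular triangulations.}
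Theorems~\ref{thm:main} and \ref{thm:counter} show that the permutation property follows from condition (3) of Theorem~\ref{thm:hierarchy} but not from condition (4). Stapledon \cite[Theorem~1.4]{Sta23} gives one further sufficient condition for effectiveness, namely an invariant lattice triangulation that need not be regular. His proof replaces $Y$ by a reducible variety. Our argument does not cover this case, because the singular locus of that variety need not satisfy the bound of Lemma~\ref{lem:boundary}.

\begin{question}
If $P$ has a $G$-invariant lattice triangulation, are the numbers $v(H)$ the marks of a $G$-set?
\end{question}

\medskip
\noindent\textbf{Other counterexamples.}
The order of the group in Theorem~\ref{thm:counter} is optimal, but we do not claim that the dimension is. Segments are their own invariant triangulations, so Corollary~\ref{cor:cases} shows that the least dimension of a counterexample lies between $3$ and $12$.

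\begin{question}
What is the least dimension in which Conjecture~\ref{conj}(b) fails? Does the conjecture hold for all cyclic groups?
\end{question}

\end{document}
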